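\documentclass[a4paper,10pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{fthm}{Factorization Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\LARGE\bf On the geometric origin of non-rigid\\[1mm] Calabi--Yau variations of Hodge structure}
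\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Simpson conjectured that integral variations of Hodge structure are of geometric origin. We prove this for variations $V$ of type $(1,1,1,1)$ on a curve which have a point of maximally unipotent monodromy and for which the parabolic cohomology of $\Sym^2V$ has Hodge level at most three. This cohomology vanishes in the rigid case. We assume no bound on its dimension or on the number of singular points. The condition can be read off the Riemann scheme. It holds exactly if $V$ is, up to a quadratic twist, the middle convolution of a variation of K3 type or the Hadamard product of one of three elliptic families with a family of abelian varieties. Under a condition on the local eigenvalues, we also prove the conjecture in this range of levels for Hodge numbers $(1,h,h,1)$.
\end{abstract}

\section{Introduction}

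A differential operator is \textit{of geometric origin} if its solutions are periods of a family of algebraic varieties. One would particularly like to recognize this property for the fourth order \textit{Calabi--Yau operators} collected in \cite{AESZ}. They are modelled on the Picard--Fuchs operators of Calabi--Yau threefolds with $h^{2,1}=1$. They are expected to underlie variations of Hodge structure of weight three and type $(1,1,1,1)$ with a point of maximally unipotent monodromy, or \textit{MUM point}, see \cite{vS}.

Simpson \cite[Conj.~12.4]{Sim97} conjectured that monodromy and Hodge theory suffice to force a geometric origin: every polarizable integral variation of Hodge structure should have one. For variations of weight one this goes back to Riemann, and for those of K3 type it follows from the Kuga--Satake construction. Together with finite monodromy, these cases cover all absolutely irreducible integral variations of rank at most four, except those of type $(1,1,1,1)$.

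Beyond such classical types, progress has come from rigidity. Katz \cite{Ka96} proved that quasi-unipotent linearly rigid local systems on $\PP^1$ are of geometric origin. Bogner and Reiter \cite{BR} did the same for $\Sp_4$-rigid ones and recovered the corresponding Calabi--Yau operators, for which Doran and Malmendier \cite{DMa} constructed families of Calabi--Yau varieties. F\ae rgeman \cite{Fae} treats $G$-rigid local systems on curves for all reductive $G$ by means of the geometric Langlands program. The rank three theorems of Langer--Simpson \cite{LS} and Meng--Wu \cite{MW} reduce to weight one or to the rigid case. The classification of Doran and Morgan \cite{DMo} has a single conifold point and is rigid as well.

Most Calabi--Yau operators are not rigid. Many have been built from families of elliptic curves or K3 surfaces, see \cite{vS,Rei}. We know of no earlier result in the opposite direction, which starts from an abstract non-rigid variation of type $(1,1,1,1)$ and produces the geometry.

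Let $V$ be such a variation. The first order deformations of its monodromy tuple in $\Sp_4$ with fixed local conjugacy classes form the parabolic cohomology group $\IH^1(\Sym^2V)$. Rigidity means that this group vanishes. It carries a Hodge structure of weight seven, and we replace its vanishing by a bound on its \textit{level}, the maximum of $|p-q|$ over the Hodge types $(p,q)$ which occur. For variations of weight one or of K3 type, the analogous group always has level at most three. Our main result is a converse.

\begin{fthm}[cf.\ Theorems \ref{main} and \ref{equiv}]
Let $V$ be a polarizable integral variation of Hodge structure of type $(1,1,1,1)$ on an open subset of a smooth projective curve $X$, with a MUM point. The following are equivalent.
\begin{enumerate}
\item $\IH^1(\Sym^2V)$ has level at most three.
\item $X=\PP^1$, and the two smallest exponents $\lambda_1(x)\le\lambda_2(x)$ of the Picard--Fuchs operator satisfy
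\[
\sum_{x\in\PP^1}\lceil 2\lambda_1(x)\rceil=1,\qquad \ZZ\cap\big(2\lambda_1(x),\,\lambda_1(x)+\lambda_2(x)\big)=\emptyset\quad\text{for all }x.
\]
\item $X=\PP^1$ and, after a M\"obius transformation moving the MUM point to $0$ and a quadratic twist unramified at $0$, one of the following holds for an irreducible integral variation $W$.
\begin{itemize}
\item[(a)] $V$ is the middle convolution $\MC_{-1}(W)$, and $W$ is of K3 type.
\item[(b)] $V$ is the Hadamard product of $W$ with the local system of ${}_2F_1(a,1-a;1;z)$ for some $a\in\{\frac13,\frac14,\frac16\}$, and $W$ has weight one.
\end{itemize}
\end{enumerate}
If these conditions hold, then $V$ is of geometric origin.
\end{fthm}

Condition (ii) allows any number of conifold points and of apparent singularities with exponents $0,1,3,4$. As a consequence of the theorem, the singular points and the accessory parameters of $V$ are algebraic numbers up to the evident normalizations (Corollary \ref{alg}). Theorem \ref{main} also covers Hodge numbers $(1,h,h,1)$ for all $h$, under a condition on the local eigenvalues.

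The proof uses convolution to lower the weight and lets the rank grow. Its main step compares the Hodge filtration on the cohomology of $\Sym^2V$ with the one on the cohomology of rank one twists of $V$. Middle convolution was used to simplify non-rigid local systems of rank two, by reducing them to finite monodromy, in \cite{LL,LLL}. Conditions on the level appear in \cite{BKU} for Hodge loci and, in the case of level one, in Wu's local systems of minimal energy \cite{Wu}. Hodge numbers of parabolic cohomology and of the middle convolution were computed in \cite{AMSZ,HM,DS}, and we use the same complexes.

Section two collects the facts on Hodge bundles and convolutions which we need. Section three proves the geometric origin. In section four we express the hypothesis by exponents and prove the converse. Section five draws consequences for Calabi--Yau operators and states what remains open.

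\section{Hodge bundles and the middle convolution}

Throughout, $X$ is a smooth connected complex projective curve of genus $g$. Local systems live on dense Zariski open subsets of $X$, which we shrink freely. Irreducibility refers to complex coefficients. A \textbf{variation} is a polarizable complex variation of Hodge structure with quasi-unipotent local monodromy. It is \textbf{integral} if it comes from a polarizable variation of $\ZZ$-Hodge structure. A variation is semisimple, and an irreducible local system carries at most one structure of variation up to a shift \cite{Del87}. A local system is \textbf{of geometric origin} if it is a direct summand of $R^if_*\CC$ for a smooth projective family $f$.

\subsection{Orders and degrees}

Let $\cV$ be a variation with Hodge bundles $E^p=F^p/F^{p+1}$ and Higgs field $\theta\colon E^p\to E^{p-1}\otimes\omega_X$. For $x\in X$ with local coordinate $z$ put $\theta_x=\theta(z\frac{d}{dz})$. The Hodge norm of a non-zero rational section $s$ of $E^p$ equals $|z|^c$, up to factors bounded by powers of $|\log|z||$, for a unique $c\in\QQ$. We call $c=\ord_x(s)$ the \textbf{order} of $s$. The sections of order $\ge c$, resp.\ $>c$, form lattices $E^p_{\ge c}$, resp.\ $E^p_{>c}$. We use the following facts from \cite{Sch,Sim90}.

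\begin{itemize}
\item[(H1)] Orders add when a section is tensored with a section of a line bundle. The orders at $x$ in all the $E^p$, counted with multiplicity modulo $\ZZ$, give the eigenvalues $e^{2\pi ic}$ of the local monodromy, suitably oriented. If $\cV$ is real of weight $w$, the orders in $E^{w-p}$ are the negatives of those in $E^p$.
\item[(H2)] The map $\theta_x$ does not lower orders. On the quotients $E^p_{\ge c}/E^p_{>c}$ it induces, up to a constant, $\Gr_FN$, where $N$ is the logarithm of the unipotent part of the local monodromy. All powers of $N$ are strict for $F$.
\item[(H3)] Put $\deg E^p=\sum_x\ord_x(s)$ for a rational section $s$ of $\det E^p$. If $\cV$ is irreducible and $0\neq F^p\neq F^{-\infty}$, then $\sum_{q\ge p}\deg E^q>0$.
\end{itemize}

For $X=\PP^1$ and a finite product $u=\prod(z-x)^{c_x}$ with $c_x\in\QQ$, let $\psi_u$ be the rank one variation of type $(0,0)$ whose Hodge bundle has a rational section of norm $|u|$. This section is again denoted by $u$. If all $c_x$ lie in $\frac12\ZZ$, we call $\cV\otimes\psi_u$ a \textbf{quadratic twist}. We abbreviate $\psi_s=\psi_{z^{-s}}$. A \textbf{general} $s$ is a rational number in $(0,1)$ outside a suitable finite set.

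\subsection{Parabolic cohomology}

Let $j$ be the inclusion of the domain of $\cV$ into $X$. If $\cV$ has weight $w$, then $\IH^1(\cV)=H^1(X,j_*\cV)$ carries a Hodge structure of weight $w+1$. We put
\[
h^p(\cV)=\dim\Gr^p_F\IH^1(\cV).
\]
The next result is due to Zucker \cite{Zuc}; see also \cite[Section 2]{DS}. Zucker's $L^2$-complex is filtered quasi-isomorphic to the de Rham complex of the minimal extension, whose graded pieces we use.

\begin{prop}\label{zucker}
We have $\Gr^p_F\IH^1(\cV)=\HH^1(X,C^p(\cV))$, where $C^p(\cV)$ is the complex in degrees $0$ and $1$ with stalks
\[
E^p_{\ge0}\xrightarrow{\ \theta\ }\big(E^{p-1}_{>0}+\theta_xE^p_{\ge0}\big)\,\frac{dz}{z}.
\]
\end{prop}

\begin{cor}\label{top}
Let $q$ be maximal with $E^q\ne0$. Then $h^p(\cV)=0$ for $p>q+1$, and $h^{q+1}(\cV)=\dim H^0(X,E^q_{>-1}\otimes\omega_X)$. If $E^q$ is a line bundle of positive degree with rational section $s$, then
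\[
h^{q+1}(\cV)=g-1+\sum_x\lceil\ord_x(s)\rceil .
\]
\end{cor}

\begin{proof}
The first claims are special cases of Proposition \ref{zucker}. In the last case $E^q_{>-1}$ has degree $\sum_x\lceil\ord_x(s)\rceil>0$, and Riemann--Roch applies.
\end{proof}

We will recognize weight one by the following test.

\begin{lemma}\label{test}
Let $W$ be an irreducible integral variation of weight five on $\PP^1$. If $h^p(W\otimes\psi_s)=0$ for all $p\ge5$ and general $s$, then $W$ has only the Hodge types $(3,2)$ and $(2,3)$.
\end{lemma}

\begin{proof}
Let $E^q$ be the top Hodge bundle and $r$ its rank. Then $q\ge3$, and $\deg E^q>0$ by (H3). Let $c_{x,1},\dots,c_{x,r}$ be the orders of $E^q\otimes\psi_s$ at $x$ modulo $\ZZ$, and write $\{\cdot\}$ for the fractional part. Corollary \ref{top} and Riemann--Roch give
\[
h^{q+1}(W\otimes\psi_s)\ \ge\ \deg E^q-r+\sum_{x}\sum_{i=1}^r\{-c_{x,i}\}.
\]
The right hand side is a step function of $s\in(0,1)$. Each of the $2r$ terms with $x\in\{0,\infty\}$ has mean value $\frac12$, so the function has positive mean value. It is therefore positive on an interval, and $q+1\le4$.
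\end{proof}

\subsection{Convolutions}

A variation is \textbf{of K3 type} if, after a Tate twist, it has weight two and Hodge numbers $(1,k,1)$. It is \textbf{of weight one} if, after a Tate twist, it has only the types $(1,0)$ and $(0,1)$.

\begin{prop}\label{classical}
Integral variations of weight one or of K3 type are of geometric origin.
\end{prop}

\begin{proof}
The former are the first cohomology of abelian schemes \cite[4.4.3]{Del71}. After a finite base change, the latter are direct summands of the endomorphisms of the first cohomology of a Kuga--Satake abelian scheme \cite{Del72}.
\end{proof}

Now let $X=\PP^1$, and let $V$, $V'$ be irreducible variations of rank at least two. The \textbf{middle convolution} $\MC_{-1}(V)$ and the \textbf{Hadamard product} $V*V'$ are the local systems with general fibres
\[
\MC_{-1}(V)_t=\IH^1\big(V\otimes\psi_{(z-t)^{1/2}}\big),\qquad (V*V')_t=\IH^1\big(V(z)\otimes V'(t/z)\big).
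\]
They are variations with these Hodge structures as fibres \cite{Sai,DS}, and they are integral if $V$ and $V'$ are. Both operations preserve geometric origin, as do twists by finite monodromy; see \cite[Ch.~II]{And}, \cite[Ch.~8]{Ka96} and \cite[Section 5]{Fae}. By \cite[Ch.~2]{Ka96}, $\MC_{-1}(V)$ is irreducible and
\begin{equation}\label{inv}
\MC_{-1}(\MC_{-1}(V))\cong V.
\end{equation}

\begin{defin}
Put $B=\{0,\frac16,\frac14,\frac13\}$. For $a,b\in B$ with $b<a$, let $K=K_{b,a}$ be the local system of solutions of
\[
\vartheta^2-b^2-z(\vartheta+a)(\vartheta+1-a),\qquad\vartheta=z\tfrac{d}{dz}.
\]
Let $H$ be its pullback under $z\mapsto1/z$, and let $J$ be the open interval $(b,a)$.
\end{defin}

\begin{lemma}\label{kernel}
The local system $K$ is an irreducible integral variation of weight one. For general $s$, the space $\IH^1(H\otimes\psi_s)$ has dimension one. Its Hodge type is $(2,0)$ if $s\in J$, it is $(0,2)$ if $1-s\in J$, and it is $(1,1)$ otherwise.
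\end{lemma}

\begin{proof}
The exponents are $\pm b$ at $0$, they are $0,0$ at $1$, and $a,1-a$ at $\infty$. By Levelt's theorem \cite{BH}, the monodromy is irreducible and lies in ${\rm SL}_2(\ZZ)$. The exponent differences have sum $1-2(a-b)<1$, so the Schwarz map takes values in a hyperbolic plane. Hence the vector of solutions spans the Hodge bundle $F^1$ of a variation of weight one. The orders of this section are the smallest exponents. For $H$ they are $a$, $0$, $-b$ at $0$, $1$, $\infty$, and they vanish elsewhere.

The Euler--Poincar\'e formula gives $\dim\IH^1(H\otimes\psi_s)=2+1+2-4=1$. By Corollary \ref{top},
\[
h^2(H\otimes\psi_s)=-1+\lceil a-s\rceil+\lceil s-b\rceil,
\]
which equals $1$ exactly for $s\in J$. Complex conjugation exchanges $s$ with $1-s$ and gives the remaining cases.
\end{proof}

\begin{prop}\label{hadamard}
Let $V$ be an irreducible integral variation of weight three and rank at least four. Then $W=V*H$ is an irreducible integral variation of weight five, and $V\cong K*W$. Any irreducible local system $W'$ with $V\cong K*W'$ is isomorphic to $W$. For general $s$ there is an isomorphism of complex Hodge structures
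\begin{equation}\label{kuenneth}
\IH^1(W\otimes\psi_s)\cong\IH^1(V\otimes\psi_s)\otimes\IH^1(H\otimes\psi_s).
\end{equation}
\end{prop}

\begin{proof}
Perverse sheaves on $\mathbb G_m$, modulo those of Euler characteristic zero, form a Tannakian category under convolution, in which the dimension is the Euler characteristic \cite{GL}, \cite[Ch.~2--3]{Ka12}. The middle extension of $H$ has dimension one. It is thus invertible, and its inverse is the middle extension of $K$, as $K$ is self-dual. So convolution with it takes the middle extension of $V$ to a simple object. This object is not supported at a point, since $V$ is not a translate of $K$. This proves the first two assertions.

The convolution with compact supports satisfies the K\"unneth formula after a twist by $\psi_s$, compatibly with mixed Hodge structures \cite{Sai}. It differs from the middle extension of $W$ by extensions of Kummer sheaves, which have no cohomology after a general twist. After a general twist, moreover, compactly supported cohomology on $\mathbb G_m$ agrees with parabolic cohomology. This gives \eqref{kuenneth}.
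\end{proof}

\section{Reduction of Calabi--Yau variations of small level}

A \textbf{Calabi--Yau variation} is an irreducible integral variation $V$ of weight three with Hodge numbers $(1,h,h,1)$. We write $L=E^3$ and $E=E^2$, and we fix a non-zero rational section $\Omega$ of $L$. By irreducibility, $\theta\Omega\neq0$ and $\deg L>0$. We say that $V$ has \textbf{small level} if $\IH^1(\Sym^2V)$ has level at most three, that is, if
\[
h^7(\Sym^2V)=h^6(\Sym^2V)=0.
\]
A point $x$ is a \textbf{cusp} if $\ord_x(\theta_x\Omega)=\ord_x(\Omega)$. It is a \textbf{MUM point} if the local monodromy is unipotent and $N^3\ne0$. By (H2), a MUM point is a cusp, and $\ord_x(\Omega)\in\ZZ$ there.

\begin{thm}\label{main}
Let $V$ be a Calabi--Yau variation of small level. Assume one of the following.
\begin{enumerate}
\item $h=1$ and $V$ has a cusp.
\item $V$ has a MUM point, and $\ord_x(\Omega)\in\frac14\ZZ\cup\frac16\ZZ$ for all $x$.
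\item $\ord_x(\Omega)\in\frac12\ZZ$ for all $x$.
\end{enumerate}
Then $X=\PP^1$. After a M\"obius transformation and a quadratic twist, there is an irreducible integral variation $W$ such that either $V\cong\MC_{-1}(W)$ and $W$ is of K3 type, or $V\cong K_{b,a}*W$ and $W$ is of weight one. In particular, $V$ is of geometric origin.
\end{thm}

The proof has four steps.

\medskip
STEP one: The vanishing of $h^7$ forces $X=\PP^1$ and singles out a quadratic twist of $V$.

STEP two: The vanishing of $h^6$ says that a certain complex has no cohomology in degrees $0$ and $1$. We locate the complexes $C^3(V\otimes\psi_u)$ inside it.

STEP three: This determines the Hodge numbers of $\MC_{-1}(V)$ or of $V*H$, provided that suitable elements of $B$ are admissible at the singular points.

STEP four: For $h=1$, positivity of the Hodge bundles and integrality of the monodromy show that this proviso is always met.

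\subsection{Normalization}

Put
\[
\delta_x=\tfrac12\lceil2\ord_x(\Omega)\rceil-\ord_x(\Omega)\in[0,\tfrac12).
\]
These numbers are independent of $\Omega$. Like $\Sym^2V$, they are unchanged by quadratic twists.

\begin{lemma}\label{normal}
We have $h^7(\Sym^2V)=0$ if and only if $X=\PP^1$ and $\sum_x\lceil2\ord_x(\Omega)\rceil=1$. In this case
\begin{equation}\label{degL}
0<\deg L=\tfrac12-\sum_x\delta_x .
\end{equation}
Moreover, for every choice of the coordinate $z$, there is a quadratic twist after which
\begin{equation}\label{orders}
\ord_x(\Omega)=-\delta_x\quad(x\in\CC),\qquad\ord_\infty(\Omega)=\tfrac12-\delta_\infty .
\end{equation}
The twist is unramified at all $x\in\CC$ with $\ord_x(\Omega)\in\ZZ$.
\end{lemma}

\begin{proof}
Put $k_x=\lceil2\ord_x(\Omega)\rceil$. The top Hodge bundle of $\Sym^2V$ is $L^2$, so $h^7=g-1+\sum k_x$ by Corollary \ref{top}. Since $\sum k_x\ge2\deg L>0$, the first claim and \eqref{degL} follow. For \eqref{orders}, twist by $\psi_u$ with $u=\prod_{x\in\CC}(z-x)^{-k_x/2}$ and replace $\Omega$ by $\Omega u$.
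\end{proof}

In the next three subsections we assume that $V$ has small level and that \eqref{orders} holds.

\subsection{Comparison of complexes}

Write $LE$ for $L\otimes E$. For a family $\eta=(\eta_x)$ of rational numbers, almost all zero, let $C_\eta$ be the complex with differential ${\rm id}\otimes\theta$ and stalks
\[
(L^2)_{\ge\eta_x}\longrightarrow\big((LE)_{>\eta_x}+\theta_x(L^2)_{\ge\eta_x}\big)\,\frac{dz}{z}.
\]
Up to a factor $2$ in the differential, $C_0$ is $C^6(\Sym^2V)$. Its differential is injective, and $V$ has small level. Hence
\begin{equation}\label{acyclic}
\HH^0(C_0)=\HH^1(C_0)=0 .
\end{equation}
Let $\psi_u$ be a rank one variation as above and $\Omega'$ a non-zero rational section of $L$. The substitution $u\mapsto\Omega'$ is linear over the function field and shifts all orders at $x$ by the same amount. It therefore gives an isomorphism
\begin{equation}\label{shift}
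C^3(V\otimes\psi_u)\cong C_\eta,\qquad\eta_x=\ord_x(\Omega')-\ord_x(u).
\end{equation}

\begin{defin}
A number $b\in[0,\delta_x]$ is \textbf{admissible} at $x$ if no section of $LE$ has its order at $x$ in the interval $(b-\delta_x,0]$. In particular, $\delta_x$ is always admissible.
\end{defin}

\begin{lemma}\label{compare}
Let $\delta_x>0$, let $b$ be admissible at $x$, and let $b-\delta_x\le\eta_x<1-2\delta_x$. Then $C_\eta$ and $C_0$ have the same stalk at $x$ in degree $0$. In degree $1$, the stalk of $C_\eta$ is contained in that of $C_0$, with equality if $\eta_x\le0$.
\end{lemma}

\begin{proof}
The orders in $L^2$ are congruent to $-2\delta_x$ modulo $\ZZ$. Both $0$ and $\eta_x$ lie in $(-2\delta_x,1-2\delta_x)$, so $(L^2)_{\ge\eta_x}=(L^2)_{\ge0}$. For $\eta_x\ge0$ we have $(LE)_{>\eta_x}\subset(LE)_{>0}$. For $\eta_x\le0$ these two lattices are equal, because $b$ is admissible.
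\end{proof}

\subsection{The K3 case}

\begin{prop}\label{K3}
If $0$ is admissible at every point, then $\MC_{-1}(V)$ is of K3 type.
\end{prop}

\begin{proof}
Let $t$ be a general point and $u=(z-t)^{1/2}$. The section $\Omega u$ has order $\frac12$ at $t$ and order $-\delta_x$ at every other point, including $\infty$. Hence $h^4(V\otimes\psi_u)=0$ by Corollary \ref{top}.

Apply \eqref{shift} with $\Omega'=(z-t)\Omega$. Then $\eta_t=\frac12$ and $\eta_x=-\delta_x$ for $x\ne t$. By Lemma \ref{compare}, the complexes $C_\eta$ and $C_0$ agree away from $t$. At $t$ all orders are integers and $\theta_t$ raises them. So both complexes have the stalk $(LE)_{\ge1}\frac{dz}{z}$ in degree $1$, while their stalks in degree $0$ are $(L^2)_{\ge1}$ and $(L^2)_{\ge0}$. We obtain an exact sequence
\[
0\longrightarrow C_\eta\longrightarrow C_0\longrightarrow\CC_t\longrightarrow0
\]
with a skyscraper sheaf in degree $0$. By \eqref{acyclic}, $h^3(V\otimes\psi_u)=\dim\HH^1(C_\eta)=1$. The fibre of $\MC_{-1}(V)$ at $t$ is a rational Hodge structure of weight four, so its Hodge numbers are $(0,1,k,1,0)$.
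\end{proof}

\subsection{The weight one case}

\begin{prop}\label{abelian}
Assume that $\delta_x=0$ for $x\ne0,\infty$, and that $\delta_0>0$ or $0$ is a cusp. Let $b_0,b_\infty\in B$ be admissible at $0$ and $\infty$ respectively, with $b_\infty>0$. Put $a=\frac12-b_\infty$. Then $V\cong K_{b_0,a}*W$ for an irreducible integral variation $W$ of weight one.
\end{prop}

\begin{proof}
We have $a\in B$, and $b_0<a$ by \eqref{degL}. Let $H$ and $J=(b_0,a)$ belong to $K_{b_0,a}$, and let $s$ be general. The section $u=z^{-s}$ of $\psi_s$ has order $-s$ at $0$ and order $s$ at $\infty$.

\textit{Claim 1: $h^4(V\otimes\psi_s)=0$ unless $1-s\in J$.} Corollary \ref{top} gives
\[
h^4(V\otimes\psi_s)=-1+\lceil-\delta_0-s\rceil+\lceil\tfrac12-\delta_\infty+s\rceil .
\]
This is positive only if $\delta_0<1-s<\frac12-\delta_\infty$, and that interval lies in $J$.

\textit{Claim 2: $h^3(V\otimes\psi_s)=0$ if $s\in J$.} Apply \eqref{shift} with $\Omega'=\Omega$. Then
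\[
\eta_0=s-\delta_0,\qquad\eta_\infty=\tfrac12-\delta_\infty-s,\qquad\eta_x=0\ \text{ otherwise}.
\]
Since $s\in J$, we have $b_y-\delta_y<\eta_y<\frac12-\delta_y$ for $y=0,\infty$. Thus Lemma \ref{compare} applies at $\infty$, and it applies at $0$ if $\delta_0>0$.

If $\delta_0=0$, then $0$ is a cusp and $0<\eta_0<\frac12$. The stalk of $C_\eta$ at $0$ is then $z(L^2)_{\ge0}$ in degree $0$, and it is contained in $(LE)_{>0}\frac{dz}{z}$ in degree $1$. The generator $\Omega^2$ of $(L^2)_{\ge0}$ is mapped to $\Omega\otimes\theta_0\Omega\,\frac{dz}{z}$. Here $\Omega\otimes\theta_0\Omega$ has order $0$, so the image does not lie in $C_\eta$.

In both cases $C_\eta$ is a subcomplex of $C_0$, and the quotient has an injective differential. Hence $\HH^1(C_\eta)$ injects into $\HH^1(C_0)=0$. This proves Claim 2.

Complex conjugation gives $h^p(V\otimes\psi_s)=h^{4-p}(V\otimes\psi_{1-s})$. Note also that $J\subset(0,\frac12)$. The two claims and Lemma \ref{kernel} therefore leave the following possibilities for the indices $p$ with $h^p\neq0$.
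\[
\begin{array}{|c||c|c|c|}
\hline
 & s\in J & 1-s\in J & \text{otherwise}\\ \hline
V\otimes\psi_s & 0,1,2 & 2,3,4 & 1,2,3\\
H\otimes\psi_s & 2 & 0 & 1\\ \hline
\end{array}
\]
In each column the sums are $2,3,4$. By \eqref{kuenneth}, $W=V*H$ satisfies $h^p(W\otimes\psi_s)=0$ for $p\ge5$. Lemma \ref{test} shows that $W$ is of weight one, and $V\cong K_{b_0,a}*W$ by Proposition \ref{hadamard}.
\end{proof}

\subsection{The rank four case}

Let $V$ be any Calabi--Yau variation with $h=1$. Put
\[
\lambda_1(x)=\ord_x(\Omega),\qquad\lambda_2(x)=\ord_x(\theta_x\Omega),\qquad\gamma_x=\lambda_2(x)-\lambda_1(x)\ge0 .
\]
We have $\gamma_x=1$ for almost all $x$, and $\gamma_x=0$ exactly at the cusps. Let $n(\alpha,\beta)$ be the number of integers in the open interval $(\alpha,\beta)$.

\begin{lemma}\label{count}
We have
\[
h^6(\Sym^2V)=\sum_xn\big(2\lambda_1(x),\,\lambda_1(x)+\lambda_2(x)\big).
\]
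If $X=\PP^1$, we also have
\[
h^3(V\otimes\psi_u)=\sum_xn\big(\lambda_1(x)+\ord_x(u),\,\lambda_2(x)+\ord_x(u)\big).
\]
\end{lemma}

\begin{proof}
Both complexes are injective maps of line bundles, so $\dim\HH^1$ is the length of the cokernel. At $x$, the term in degree $0$ has a generator of order $c\in[0,1)$. Here $c$ is congruent to $2\lambda_1(x)$ in the first case and to $\lambda_1(x)+\ord_x(u)$ in the second. Its image under $\theta_x$ has order $c+\gamma_x$. If $c+\gamma_x=0$, this image generates the term in degree $1$. Otherwise that term has a generator whose order lies in $(0,1]$ and is congruent to $c+\gamma_x$. In both cases the local length is $n(c,c+\gamma_x)$.
\end{proof}

\begin{lemma}\label{four}
Let $h=1$ and let $V$ have small level.
\begin{enumerate}
\item There are at most two points $x$ such that $x$ is a cusp or $\delta_x>0$.
\item If $\delta_x>0$, then one of $\frac16,\frac14,\frac13$ is admissible at $x$. If $x$ is moreover a cusp, then $0$ is admissible as well.
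\end{enumerate}
\end{lemma}

\begin{proof}
We have $2\lambda_1(x)\equiv-2\delta_x$ modulo $\ZZ$. So Lemma \ref{count} gives
\begin{equation}\label{gaps}
\gamma_x\le1\quad\text{if }\delta_x=0,\qquad\gamma_x\le2\delta_x\quad\text{if }\delta_x>0 .
\end{equation}

(i) Write $\theta\Omega=s\,dz$ with a rational section $s$ of $E$. Its order is $\lambda_2(x)-1$ at $x\in\CC$ and $\lambda_2(\infty)+1$ at $\infty$. Hence $\deg E=\deg L+2-\sum_x(1-\gamma_x)$. By (H3) and \eqref{degL},
\[
0<\deg L+\deg E=3-\sum_x(1-\gamma_x+2\delta_x).
\]
By \eqref{gaps} every summand is non-negative. It is at least $1$ if $x$ is a cusp or $\delta_x>0$.

(ii) Put $\delta=\delta_x$ and $\varepsilon=\gamma_x-\delta$, so that $|\varepsilon|\le\delta$ by \eqref{gaps}. The orders in $LE$ are congruent to $\varepsilon-\delta\in(-1,0]$. Thus $b\in[0,\delta]$ is admissible exactly if $b\ge\varepsilon$. At a cusp we have $\varepsilon=-\delta$, so $0$ is admissible.

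By (H1), the local monodromy has, up to a common sign, the eigenvalues $e^{\pm2\pi i\delta}$ and $e^{\pm2\pi i\varepsilon}$. Its characteristic polynomial has integral coefficients. If $e^{2\pi i\delta}$ has degree two over $\QQ$, then $\delta\in\{\frac16,\frac14,\frac13\}$, and we take $b=\delta$. Otherwise the four eigenvalues are Galois conjugate, and
\[
(|\varepsilon|,\delta)\in\left\{\left(\tfrac15,\tfrac25\right),\left(\tfrac18,\tfrac38\right),\left(\tfrac1{10},\tfrac3{10}\right),\left(\tfrac1{12},\tfrac5{12}\right)\right\}.
\]
In all four cases $b=\frac14$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{normal} we have $X=\PP^1$, and we may arrange \eqref{orders} after choosing the coordinate. If all $\delta_x$ vanish, then $0$ is admissible everywhere, and Proposition \ref{K3} and \eqref{inv} give the first alternative. This settles case (iii). From now on assume $\delta_\infty>0$.

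In case (ii), all $\delta_x$ lie in $B$. By \eqref{degL}, at most one point besides $\infty$ has $\delta_x>0$. If there is such a point, we move it to $0$. Otherwise we move the MUM point to $0$. Proposition \ref{abelian} applies with $b_0=\delta_0$ and $b_\infty=\delta_\infty$.

In case (i), suppose first that some point besides $\infty$ is a cusp or has $\delta_x>0$, and move it to $0$. By Lemma \ref{four}, the hypotheses of Proposition \ref{abelian} hold, with $b_0=0$ if $\delta_0=0$. If there is no such point, then $\infty$ is the given cusp. By Lemma \ref{four}, $0$ is then admissible everywhere, and Proposition \ref{K3} applies.

Finally, $W$ and $K_{b,a}$ are of geometric origin by Proposition \ref{classical}, and hence so is $V$.
\end{proof}

\section{Translation to differential operators}

Let $V$ be an integral variation of type $(1,1,1,1)$ with a MUM point. It is semisimple and one of its local monodromies is a single Jordan block. So it is irreducible, and thus a Calabi--Yau variation. The periods of $\Omega$, that is, its coordinates in a flat frame, are the solutions of a fuchsian operator $\mathcal P$ of order four. This is the \textbf{Picard--Fuchs operator} of $(V,\Omega)$.

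\begin{lemma}\label{exponents}
The numbers $\lambda_1(x)$ and $\lambda_2(x)$ are the two smallest exponents of $\mathcal P$ at $x$, counted with multiplicity.
\end{lemma}

\begin{proof}
Flat frames and their duals have Hodge norms of at most logarithmic growth \cite{Sch}. Thus the order of a section is the least exponent with which its flat coordinates grow. For $\Omega$ this is the smallest exponent of $\mathcal P$. The coordinates of $\Omega\wedge\nabla_{z\frac{d}{dz}}\Omega$ are the Wronskians of pairs of solutions, so its order is the sum of the two smallest exponents. Its Hodge norm is $\|\Omega\|\,\|\theta_x\Omega\|$, so this order also equals $\lambda_1(x)+\lambda_2(x)$.
\end{proof}

\begin{thm}\label{equiv}
The conditions (i), (ii) and (iii) of the Factorization Theorem are equivalent, and they imply that $V$ is of geometric origin.
\end{thm}

\begin{proof}
The equivalence of (i) and (ii) follows from Lemmas \ref{normal}, \ref{count} and \ref{exponents}.

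Assume (i), and move the MUM point to $0$. It is a cusp with $\delta_0=0$. By Lemma \ref{four}, at most one point has $\delta_x>0$, and if there is one we move it to $\infty$. The twist of Lemma \ref{normal} is unramified at $0$. If all $\delta_x$ vanish, Proposition \ref{K3} gives (iii)(a). Otherwise Proposition \ref{abelian} applies with $b_0=0$. It gives (iii)(b), since $K_{0,a}$ is the local system of ${}_2F_1(a,1-a;1;z)$. The geometric origin follows from Theorem \ref{main}.

Assume (iii). As (i) is insensitive to the twist, we may suppose that $V$ itself has the form (a) or (b). Multiply $\Omega$ by a rational function such that $\lambda_1(x)\in(-1,0]$ for all $x\in\CC$. Then $\lambda_1(0)=\lambda_2(0)=0$. Put $\lambda=\lambda_1(\infty)$ and $\lambda'=\lambda_2(\infty)$. Since $\deg L>0$, we have $\lambda>\sum_{x\in\CC}|\lambda_1(x)|$. We claim that
\begin{equation}\label{claim}
\lambda\le\tfrac12,\qquad n(2\lambda,\lambda+\lambda')=0,\qquad n(\lambda_1(x),\lambda_2(x))=0\quad(x\in\CC).
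\end{equation}

In case (a), $\MC_{-1}(V)\cong W$ is of K3 type. For $u=(z-t)^{1/2}$ with $t$ general, this means $h^4(V\otimes\psi_u)=0$ and $h^3(V\otimes\psi_u)=1$. By Corollary \ref{top}, the first equation reads $\lceil\lambda-\frac12\rceil=0$, so $\lambda\le\frac12$. In the formula of Lemma \ref{count} the point $t$ contributes $1$, so no other point contributes. At finite points this is the last part of \eqref{claim}. At $\infty$ it gives $\lambda'\le\frac32$ if $\lambda=\frac12$, and $\lambda'\le\frac12$ if $\lambda<\frac12$. Thus \eqref{claim} holds.

In case (b), $V*H\cong W$ has only the types $(3,2)$ and $(2,3)$, so $h^p(W\otimes\psi_s)=0$ for $p\ge5$. By \eqref{kuenneth} and Lemma \ref{kernel}, for general $s$,
\[
h^4(V\otimes\psi_s)=0\quad(s<1-a),\qquad h^3(V\otimes\psi_s)=0\quad(s<a).
\]
The first equation reads $\lceil\lambda+s\rceil=1$, so $\lambda\le a$. By Lemma \ref{count}, the second gives the last part of \eqref{claim}, and also $\lambda'+s\le1$ for $s<a$. Hence $\lambda+\lambda'\le a+\lambda'\le1$, and \eqref{claim} holds again.

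Now \eqref{claim} implies $\lambda_1(x)\in(-\frac12,0]$ for all $x\in\CC$, so $\sum_x\lceil2\lambda_1(x)\rceil=\lceil2\lambda\rceil=1$. At a finite point we have either $\lambda_1=0$ and $\lambda_2\le1$, or $\lambda_1<0$ and $\lambda_2\le0$. In both cases $n(2\lambda_1,\lambda_1+\lambda_2)=0$. This is (ii).
\end{proof}

\section{Consequences for Calabi--Yau operators}

Calabi--Yau operators are usually written so that $0$ is a MUM point and the smallest exponent at every finite point is $0$. In this form no twist is needed, and the theorem reads as follows.

\begin{cor}\label{standard}
Let $\mathcal P$ be the Picard--Fuchs operator of an integral variation $V$ of type $(1,1,1,1)$ on $\PP^1$ with a MUM point at $0$. Assume that at each finite point the smallest exponent is $0$ and the next one is at most $1$. Let $\lambda\le\lambda'$ be the two smallest exponents at $\infty$.
\begin{enumerate}
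\item If $\lambda=\frac12$ and $\lambda'\le\frac32$, then $V$ is the middle convolution of an integral variation of K3 type.
\item If $\lambda<\frac12$ and $\lambda+\lambda'\le1$, then $V$ is the Hadamard product of $K_{0,a}$, for some $a\in\{\frac13,\frac14,\frac16\}$, with the first cohomology of an abelian scheme.
\end{enumerate}
In both cases $\mathcal P$ is of geometric origin.
\end{cor}

\begin{proof}
We have $\lambda=\deg L>0$, so condition (ii) of the Factorization Theorem holds. Moreover \eqref{orders} holds with $\delta_\infty=\frac12-\lambda$ and all other $\delta_x=0$. Apply Proposition \ref{K3} in the first case, and Lemma \ref{four} and Proposition \ref{abelian} in the second.
\end{proof}

\begin{ex}
The operators $25$ and $15$ of \cite{AESZ} have two conifold points and are not $\Sp_4$-rigid. Their exponents at $\infty$ are $\frac12,\frac12,\frac32,\frac32$ and $\frac13,\frac23,\frac43,\frac53$. They fall under (i) and (ii) respectively, in accordance with their holomorphic solutions
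\[
\sum_n\binom{2n}{n}^2\sum_k\binom nk^2\binom{n+k}{k}z^n,\qquad\sum_n\frac{(3n)!}{n!^3}\sum_k\binom nk^3z^n .
\]
Corollary \ref{standard} shows that a factorization of this kind is forced by the exponents and the integral Hodge structure, however many conifold points there are.
\end{ex}

The definition of an integral variation is transcendental and contains no field of definition. The geometric origin supplies one.

\begin{cor}\label{alg}
Let $V$ satisfy the conditions of the Factorization Theorem. After a M\"obius transformation and a quadratic twist, the singular points of $V$ lie in $\PP^1(\Qbar)$. For a suitable $\Omega$, the operator $\mathcal P$ then has coefficients in $\Qbar(z)$ and is a $G$-operator.
\end{cor}

\begin{proof}
Let $S$ be the set of points with non-scalar local monodromy. By irreducibility, $S$ has at least three points. Move three of them to $0,1,\infty$ and arrange \eqref{orders}. Then the local monodromy is trivial outside $S$.

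Let $z$ be a local coordinate at a point $x$, and write $\partial=\frac{d}{dz}$. We claim that the endomorphism $\theta(\partial)$ has order $\le0$ at $x$, and order $<0$ if $x\in S$. Its component $L\to E$ has order $\gamma_x-1$, which is $\le0$ by \eqref{gaps}. If $\gamma_x=1$, then $\delta_x=0$, and the semisimple part of the local monodromy is scalar. For $x\in S$ we then have $N\ne0$, so $\theta(\partial)$ has order $-1$ by (H2). This proves the claim.

Realize $V$ in $R^if_*\CC$ for a smooth projective family over $\PP^1\setminus S'$, where $S'\supset S$. Spread the family out over a smooth irreducible $\Qbar$-variety $T$, so that it is the fibre over a point $\tau\in T(\CC)$ lying over the generic point. We may assume that the points of $S'$ extend to disjoint sections $\sigma\colon T\to\PP^1$, and that $0,1,\infty$ are constant. Over a small ball around $\tau$ the punctured lines form a topological product, so $V$ extends to a summand of $\mathcal H=R^if_*\CC$ on the total space.

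By the theorem of the fixed part on each fibre \cite{Sch}, the flat endomorphisms of $\mathcal H$ form a subvariation of $\End\mathcal H$. So do their commutant and its simple factor $\End V$. The Higgs field of $\End V$ acts by derivations. It therefore equals ${\rm ad}\,\Theta$ for a one-form $\Theta$ with values in $\Gr_F^{-1}\End V$ and $[\Theta,\Theta]=0$. On the fibre over $\tau$, the form $\Theta$ restricts to $\theta$.

Let $\xi$ be a tangent vector of $T$ at $\tau$, lifted to $\PP^1\times T$. The endomorphism $\theta(\partial)$ is generically regular nilpotent, so it spans its own centralizer in degree $-1$. Hence $\Theta(\xi)=\theta(v)$ for a meromorphic vector field $v=\varphi\,\partial$ on $\PP^1\setminus S'$. By the claim, $v$ has no poles there.

Near a point $x=\sigma(\tau)$ of $S'$, the field $\xi+\xi(\sigma)\partial$ is tangent to the boundary divisor. Since period maps decrease distances for the Poincar\'e metric \cite{Sch},
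\[
\Theta\big(\xi+\xi(\sigma)\partial\big)=\big(\varphi+\xi(\sigma)\big)\,\theta(\partial)
\]
has bounded Hodge norm. By the claim, $\varphi$ is holomorphic at $x$, and $\varphi(x)=-\xi(\sigma)$ if $x\in S$. So $v$ is a holomorphic vector field on $\PP^1$ vanishing at $0,1,\infty$, and $v=0$. Thus $\xi(\sigma)=0$ for all $\xi$ and all sections $\sigma$ through points of $S$. As $\tau$ is generic, these sections are constant, and $S\subset\PP^1(\Qbar)$.

Specializing to a $\Qbar$-point near $\tau$ realizes the same local system on $\PP^1\setminus S$ in a Gauss--Manin connection defined over $\Qbar$. This connection is semisimple, so its isotypic part $V\otimes M$ and the factor $V$ are defined over $\Qbar$. So is the top step $F^3V\otimes F^{\max}M$ of its Hodge filtration, and hence so is $F^3V$. Take $\Omega$ defined over $\Qbar$. Then $\mathcal P$ is a factor of a Picard--Fuchs operator over $\Qbar$, and therefore a $G$-operator \cite[Ch.~V]{And}.
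\end{proof}

\begin{rem}
The following parameter count, which is not used above, indicates why small level is a natural range. Fix the local data of the quintic at $0$ and $\infty$, and allow $n$ conifold points. The real symplectic tuples depend on $8+8+4n-20=4n-4$ parameters. The Higgs field of a real variation of small level with these data is given by a rational function with $n$ poles and $n-1$ zeros, up to scaling $z$. This makes $2n-2$ complex parameters. The two counts agree, so in this range the existence of a Hodge structure is not an overdetermined condition on the tuple, once the singular points may move.
\end{rem}

\begin{rem}
Simpson's conjecture remains open for variations of type $(1,1,1,1)$ whose level is five or seven. By Theorem \ref{equiv}, those with a MUM point admit neither of the two factorizations. An example is the operator $22$ of \cite{AESZ}, with exponents $1,1,1,1$ at $\infty$, which is geometric for other reasons. We also assume the integral Hodge structure throughout. We do not derive it from the arithmetic integrality conditions in the definition of a Calabi--Yau operator.
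\end{rem}

\begin{thebibliography}{AMSZ10}

\bibitem[AESZ]{AESZ} G. Almkvist, C. van Enckevort, D. van Straten and W. Zudilin, \emph{Tables of Calabi--Yau equations}, arXiv:math/0507430.

\bibitem[AMSZ09]{AMSZ} P. L. del Angel, S. M\"uller-Stach, D. van Straten and K. Zuo, \emph{Hodge classes associated to 1-parameter families of Calabi--Yau 3-folds}, arXiv:0911.0277.

\bibitem[And89]{And} Y. Andr\'e, \emph{G-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem[BH89]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[BKU24]{BKU} G. Baldi, B. Klingler and E. Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. \textbf{235} (2024), 441--487.

\bibitem[BR13]{BR} M. Bogner and S. Reiter, \emph{On symplectically rigid local systems of rank four and Calabi--Yau operators}, J. Symbolic Comput. \textbf{48} (2013), 64--100.

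\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del72]{Del72} P. Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. \textbf{15} (1972), 206--226.

\bibitem[Del87]{Del87} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 1--19.

\bibitem[DMa15]{DMa} C. F. Doran and A. Malmendier, \emph{Calabi--Yau manifolds realizing symplectically rigid monodromy tuples}, arXiv:1503.07500.

\bibitem[DMo05]{DMo} C. F. Doran and J. W. Morgan, \emph{Mirror symmetry and integral variations of Hodge structure underlying one parameter families of Calabi--Yau threefolds}, arXiv:math/0505272.

\bibitem[DS13]{DS} M. Dettweiler and C. Sabbah, \emph{Hodge theory of the middle convolution}, Publ. RIMS \textbf{49} (2013), 761--800.

\bibitem[F\ae r24]{Fae} J. F\ae rgeman, \emph{Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands}, arXiv:2405.18268.

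\bibitem[GL96]{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.

\bibitem[HM13]{HM} H. Hollborn and S. M\"uller-Stach, \emph{Hodge numbers for the cohomology of Calabi--Yau type local systems}, arXiv:1302.3047.

\bibitem[Kat96]{Ka96} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton University Press, 1996.

\bibitem[Kat12]{Ka12} N. M. Katz, \emph{Convolution and equidistribution}, Ann. of Math. Studies 180, Princeton University Press, 2012.

\bibitem[LL23]{LL} Y. H. J. Lam and D. Litt, \emph{Geometric local systems on the projective line minus four points}, arXiv:2305.11314.

\bibitem[LLL23]{LLL} Y. H. J. Lam, A. Landesman and D. Litt, \emph{Finite braid group orbits on $SL_2$-character varieties}, arXiv:2308.01376.

\bibitem[LS18]{LS} A. Langer and C. Simpson, \emph{Rank 3 rigid representations of projective fundamental groups}, Compos. Math. \textbf{154} (2018), 1534--1570.

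\bibitem[MW26]{MW} J. Meng and C. Wu, \emph{Privileged ${\rm SL}_3$-local systems are motivic}, arXiv:2610.17173.

\bibitem[Rei25]{Rei} S. Reiter, \emph{On the construction of Calabi--Yau operators}, arXiv:2508.03299.

\bibitem[Sai90]{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem[Sch73]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sim90]{Sim90} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem[Sim97]{Sim97} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 217--281.

\bibitem[vS17]{vS} D. van Straten, \emph{Calabi--Yau operators}, arXiv:1704.00164.

\bibitem[Wu25]{Wu} C. Wu, \emph{Minimal energy local systems on curves}, arXiv:2503.19250.

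\bibitem[Zuc79]{Zuc} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}
\end{document}
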